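\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand\bO{{\bf 0}}
\newcommand\ee{\varepsilon}
\newcommand\re{{\rm e}}
\newcommand\ri{{\rm i}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\myStep}[2]{\medskip\noindent{\bf Step #1} --- #2\par\nopagebreak\noindent}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{The stability of boundary equilibria in Filippov systems is undecidable.}
\author{Claude}
\date{Autonomous unpublished manuscript}
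\maketitle

\begin{abstract}
Near a boundary equilibrium, a Filippov system is approximated by $\dot{x} = Ax$ on one side of a hyperplane and $\dot{x} = c$ on the other. Stability criteria for this system are known in two and three dimensions. We prove that there is no general algorithmic criterion. There is a fixed rational matrix $A$ for which no algorithm can decide, given a rational vector $c$, whether the equilibrium is Lyapunov stable. Moreover, no procedure can confirm all the unstable cases. We also prove that deciding exponential stability is PSPACE-hard in a fixed dimension. Both results apply to linear systems with a single ideal diode. The proofs rest on the fact that a bank of harmonic oscillators grazing one discontinuity surface can be made to carry out the best-response dynamics of a game, with an accuracy that improves as the solution grows.
\end{abstract}

\section{Introduction}
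\label{sec:intro}

Models of relays, diodes and dry friction involve differential equations whose right-hand side jumps across a surface, along which solutions may slide \cite{Fi88}. A zero of one of the two smooth pieces that lies on the surface is called a boundary equilibrium. Its stability matters when parameters are varied, because an asymptotically stable boundary equilibrium leaves an attractor nearby after any small perturbation \cite{DiNo08}.

To leading order the system is linear on one side of a hyperplane and constant on the other, so it is specified by a matrix $A$ and a vector $c$. Simpson \cite{Si21} proved that this truncation determines exponential stability. What remains is to tell from $A$ and $c$ whether the truncation is stable, that is, to find an analogue of the Routh--Hurwitz criterion. The generic planar cases are listed in \cite{Fi88}. In three dimensions the generic problem was recently reduced to eigenvalue conditions and the computation of one orbit \cite{Si26}. In four dimensions there is numerical evidence of chaotic convergence \cite{Si21}. Simpson suggested there that a classification in higher dimensions is probably out of reach, and raised the question of how instability could be established computationally.

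Here we show that in general it cannot. In a certain fixed dimension Lyapunov stability is undecidable, even when $A$ is fixed and only $c$ varies (Theorem \ref{th:undec}), and the unstable systems cannot be enumerated (Corollary \ref{co:enum}). In the same dimension exponential stability is PSPACE-hard (Theorem \ref{th:pspace}). We do not determine whether exponential stability is decidable.

Stability is known to be undecidable for several classes of systems with richer nonlinearities. These include piecewise-affine maps \cite{BlBo01} and the Skorokhod problem in an orthant \cite{GaKa10}. Korda \cite{Ko26} proved that Lyapunov stability is undecidable for homogeneous polynomial vector fields, and Shevchenko, Liu and Liu \cite{ShLi26} did the same for asymptotic stability. For maps with two linear pieces, Blondel and Tsitsiklis \cite{BlTs99} proved NP-hardness when the dimension is part of the input. The undecidability proofs just mentioned place the logic of a machine in many regions, constraints or nonlinear terms. We have only one surface and one constant vector. Time is continuous, so there is no built-in clock, and the switching times solve transcendental equations.

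Our approach is to let $A$ rotate a trigonometric polynomial. The discontinuity surface then inspects the values of this polynomial one phase after another, and one further variable ensures that sliding occurs only near its minimum. Sliding at phase $\theta$ adds to the polynomial a translate of a kernel determined by $c$. The result is a form of {\em fictitious play} \cite{Br51,Ha98} on a circle. We design the kernel so that any solution that grows by a large factor locks onto finitely many phases and performs a prescribed computation.

We borrow several ideas. Sharing one nonlinear element between time slots is familiar from reservoir computing \cite{ApSo11}. Computation with piecewise-constant velocities goes back to \cite{AsMa95}. The use of Hooper's theorem to control all initial conditions follows \cite{BlBo01}, and treating Lyapunov stability as a uniform bound on an accumulated quantity is also central to \cite{Ko26}.

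The results are stated in \S\ref{sec:main}. In \S\ref{sec:gates} we express computations as compositions of simple homeomorphisms, and in \S\ref{sec:polygon} we realise these by best-response motion around a polygon. Section \ref{sec:circle} relates the Filippov system to fictitious play. We construct the kernel in \S\ref{sec:kernel}, and show in \S\ref{sec:locking} that long plays lock onto finitely many phases. The theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:conc} discusses what remains open.

\section{Preliminaries and main results}
\label{sec:main}

\subsection{Key notation}

We write $\bO$ for the origin, $\T = \R/2\pi\mathbb{Z}$, $\|\cdot\|$ for the supremum norm of a vector or function, and $|\cdot|$ for the Euclidean norm. The letter $C$ denotes a positive constant that may change from line to line. Derivatives of Lipschitz functions are understood almost everywhere. A {\em $\nu$-pseudo-orbit} of a map $\Phi$ is a sequence $\xi^0,\xi^1,\ldots$ with $\|\xi^{l+1} - \Phi(\xi^l)\| \le \nu$. It is infinite unless a number of steps is specified.

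\subsection{Boundary equilibria}

Consider
\begin{equation}
\dot{x} = \begin{cases} f^L(x), & x_1 < 0, \\ f^R(x), & x_1 > 0, \end{cases}
\label{eq:f}
\end{equation}
where $x \in \R^n$, the pieces are $C^1$, and $f^L(\bO) = \bO$. With $A = Df^L(\bO)$ and $c = f^R(\bO)$, the truncated system is
\begin{equation}
\dot{x} = \begin{cases} Ax, & x_1 < 0, \\ c, & x_1 > 0. \end{cases}
\label{eq:F}
\end{equation}
Solutions are meant in Filippov's sense, so on $x_1 = 0$ the velocity is a convex combination of the two pieces. We always assume $c_1 < 0$. Forward solutions of \eqref{eq:F} then exist and are unique \cite{Fi88}. Lyapunov, asymptotic and exponential stability have their usual meanings, and {\em unstable} means not Lyapunov stable.

\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{Si21}}]
If $c_1 < 0$, the following are equivalent: $\bO$ is exponentially stable for \eqref{eq:f}; it is exponentially stable for \eqref{eq:F}; it is asymptotically stable for \eqref{eq:F}.
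\label{th:simpson}
\end{theorem}

\subsection{Two decision problems}

A Turing machine is {\em mortal} if it halts from every configuration, with any initial state and any infinite tape.

\begin{theorem}[Hooper \cite{Ho66}]
No algorithm decides whether a Turing machine is mortal.
\label{th:hooper}
\end{theorem}

Similarly, consider a Boolean circuit that computes a map $\{0,1\}^k \to \{0,1\}^k \cup \{{\rm stop}\}$. Call it {\em mortal} if every orbit of this map stops. Deciding this is PSPACE-hard. Indeed, let the circuit perform one step of a polynomial-space machine and increment a counter, stop on acceptance, and reset to the initial configuration when the counter overflows. With a counter of sufficient polynomial length, the circuit is mortal if and only if the machine accepts.

\subsection{Main results}

\begin{theorem}
There exist $n$, a matrix $A \in \Q^{n \times n}$, and an algorithm that converts any Turing machine into a vector $c \in \Q^n$ with $c_1 < 0$, such that $\bO$ is Lyapunov stable for \eqref{eq:F} if and only if the machine is mortal. In particular, Lyapunov stability of \eqref{eq:F} is undecidable.
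\label{th:undec}
\end{theorem}

The matrix $A$ is of a very simple kind. Its eigenvalues are $-\gamma, 0, \pm\ri, \pm 2\ri, \ldots, \pm(\frac{n}{2}-1)\ri$, for some $\gamma > 0$.

\begin{corollary}
For this $A$, no algorithm halts on exactly those $c \in \Q^n$ with $c_1 < 0$ for which $\bO$ is unstable. Thus any sound method of certifying instability by finite, mechanically checkable certificates misses some unstable system.
\label{co:enum}
\end{corollary}

\begin{theorem}
In the same dimension $n$, it is PSPACE-hard to decide, given rational $A$ and $c$ with $c_1 < 0$, whether $\bO$ is exponentially stable for \eqref{eq:F}. This remains true if all eigenvalues of $A$ have negative real part and $\bO$ is promised to be either exponentially stable or unstable.
\label{th:pspace}
\end{theorem}

Here rational numbers are written in binary. By Theorem \ref{th:simpson}, exponential stability is then also PSPACE-hard for \eqref{eq:f}, whatever higher-order terms are attached.

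\section{Computation by gates}
\label{sec:gates}

\begin{definition}
A {\em gate} is a map
\begin{equation}
G(\xi) = \xi + \max\{0, f_1(\xi), \ldots, f_k(\xi)\}\, \bar{u},
\label{eq:gate}
\end{equation}
where $\bar{u}$ is a vector and the $f_i$ are affine functions with $Df_i\,\bar{u} = \alpha - 1$ for one number $\alpha > 0$. A {\em gate family} $\Phi_\lambda$, $\lambda \in [0,1]^3$, is a finite composition of gates with rational data in which only the constant terms $f_i(\bO)$ depend on $\lambda$, and do so affinely.
\end{definition}

Multiplication of the $i$th coordinate by $\alpha > 0$ is a composition of two gates. These have $f_1 = \pm\xi_i$, and $\bar{u}$ equal to $\pm(\alpha-1)$ times the $i$th unit vector.

Given a gate family and $\nu \ge 0$, we call $(\lambda,\nu)$ {\em escaping} if $\Phi_\lambda$ has no bounded $\nu$-pseudo-orbit. We call it {\em trapping} if there is a point $\xi^0$ such that every $\nu$-pseudo-orbit from $\xi^0$ remains in $\|\xi\| \le 2$. Both properties persist when $\nu$ is decreased.

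\begin{lemma}
There is a gate family on $\R^{14}$ with the following properties.
\begin{enumerate}
\item From a Turing machine one can compute a rational $\lambda$ such that $(\lambda,0)$ is escaping if the machine is mortal, and trapping otherwise.
\item From a circuit one can compute, in polynomial time, rational $\lambda$ and $\nu > 0$ such that $(\lambda,\nu)$ is escaping if the circuit is mortal, and trapping otherwise.
\end{enumerate}
\label{le:machine}
\end{lemma}

The proof adapts standard encodings and is given in Appendix \ref{app:machine}. We fix this family from now on. All constants below are uniform in $\lambda \in [0,1]^3$.

\section{Best-response motion around a polygon}
\label{sec:polygon}

In this section we construct finitely many {\em rules} $(\ell_j,v_j)$, each consisting of a linear functional and a velocity. A point that always follows a rule with nearly minimal $\ell_j$, while this minimum stays near zero, will travel around a polygon and apply one gate at each corner.

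\subsection{The rules}

By appending $28$ scaling gates to $\Phi_\lambda$ we obtain gates with $G_R \circ \cdots \circ G_1 = 2^R \Phi_\lambda$. Their vectors $\bar{u}_r$ include positive and negative multiples of every unit vector. Choose an integer $\Lambda$ such that each $G_r \circ \cdots \circ G_1$, $0 \le r \le R$, maps $\|\xi\| \le 3$ into $\|\xi\| \le \Lambda/2$.

We work with points $z = (p,X) \in \R^3 \times \R^{14}$, and write $h$ for the first coordinate of $p$. Let $p_r = 2^r(1,r,r^2)$ for $1 \le r \le R$, extended to all $r \in \mathbb{Z}$ by $p_{r+R} = 2^R p_r$. The rays through these points meet the plane $h=1$ in the vertices of a convex polygon. Put
\[
w_r = p_{r+1} - p_r, \qquad \bar{p}_r = \tfrac12(p_r + p_{r+1}), \qquad v_* = (p_1 + \cdots + p_R, \bO).
\]
At vertex $r$ we use linear coordinates $(y_0,y_1,y_3)$ defined by
\[
p = y_0\, p_r + y_1 w_r - y_3 w_{r-1}.
\]
Let $\rho > 0$ be a small rational number. There are three kinds of rules.
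\begin{itemize}
\item {\em Side $r$}, for $1 \le r \le R$ and counted modulo $R$, has velocity $(w_r,\bO)$. Its functional is a rational functional of $p$ that vanishes at $p_r$ and $p_{r+1}$ and is positive at the other vertices.
\item For each function $f_i$ in the gate $G_r$ there is a {\em cut} at vertex $r$. It has velocity $(w_{r-1}+w_r,\bar{u}_r)$ and functional $\alpha_r y_1 + y_3 - Df_i\,X - \rho f_i(\bO) y_0$. We write $y_2$ for the minimum of these functionals over $i$.
\item The {\em guards} have velocity $v_*$ and functionals $\rho\Lambda h \pm X_i$, $1 \le i \le 14$.
\end{itemize}
For small $\rho$ every functional is positive at $v_*$. The functionals of sides $r-1$ and $r$ are positive multiples of $y_1$ and $y_3$, respectively. We associate four classes of rules with vertex $r$. They change $y_1$, $y_2$ and $y_3$ at the following rates, and only the guards can change $y_0$:
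\begin{equation}
\begin{array}{l|ccc}
 & \dot{y}_1 & \dot{y}_2 & \dot{y}_3 \\ \hline
\text{class 1: side $r-1$} & 0 & -1 & -1 \\
\text{class 2: cuts at $r$} & 1 & 0 & -1 \\
\text{class 3: side $r$} & 1 & \alpha_r & 0 \\
\text{class 4: guards} & >0 & >0 & >0
\end{array}
\label{eq:table}
\end{equation}
The middle column also applies to each individual cut functional.

Let $\cC$ be the cone on which all functionals are non-negative. On $\cC \cap \{h=1\}$ we have $\|X\| \le \rho\Lambda$, so a cut functional can vanish only when $p$ is within $O(\rho)$ of its vertex. Hence, for small $\rho$, compactness gives a number $\Delta_1 > 0$ such that
\begin{equation}
\begin{gathered}
\text{at any point of $\cC \cap \{h=1\}$, the rules with $\ell_j \le \Delta_1$} \\
\text{all belong to the four classes of a single vertex.}
\end{gathered}
\label{eq:oneVertex}
\end{equation}
Also, $\bar{p}_0 = \frac12 w_0 + \sum_{r<0} w_r$ is a combination of $w_1,\ldots,w_R$ with positive coefficients. So, for small $\rho$ and $\|\xi\| \le 2$,
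\begin{equation}
(\bar{p}_0,\rho\xi) \text{ is a non-negative combination of velocities of sides and cuts.}
\label{eq:reach}
\end{equation}

We fix $\rho$. We then multiply each functional by a positive number so that $\ell_j(v_*) = 1$ (adjusting $\Delta_1$), and multiply all velocities by one small positive rational number so that the matrix
\[
W_{ij} = \ell_i(v_j)
\]
has entries in $[-1,1]$. These entries are rational functions of $\lambda$ with rational coefficients, and $W_{jj} = 0$ for sides and cuts. Every velocity has $h(v_j) > 0$. Finally, define
\[
\omega(z) = \min_j \ell_j(z).
\]

\subsection{Paths}

A {\em path} is a Lipschitz curve $z(T)$ with $h > 0$ such that, at almost every time, either $\dot{z} = \bO$, or a rule $j$ is {\em used} and $\dot{z} = v_j$. In the latter case the {\em slack} is $\ell_j(z) - \omega(z)$. The first and last use of a class mean the essential infimum and supremum of the times at which it is used.

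\begin{lemma}
The following holds for sufficiently small $\Delta_0 > 0$ and all $\Delta \le \Delta_0$. Suppose a path on $[t_0,t_1]$ starts with $h = h_0$ and $\omega \le \Delta_0 h_0$, ends with $h \le (1+\Delta_0)h_0$, and has slack at most $\Delta h_0$. Then $\omega(z(t_1)) - \omega(z(t_0))$ is at least $-3\Delta h_0$. If no guard is used, it is also at most $3\Delta h_0$.
\label{le:value}
\end{lemma}

\begin{proof}
The point $\tilde{z} = z(t_0) - \omega(z(t_0)) v_*$ lies in $\cC$ and has $h \ge h_0/2$. The path has length $O(\Delta_0 h_0)$, so every rule used has $\ell_j(\tilde{z}) \le C\Delta_0 h_0$. By \eqref{eq:oneVertex} only the classes of one vertex are used.

Let $t'$ be the last use of class 1, or $t_0$ if there is none. By \eqref{eq:table} the functional of this class never decreases. If the class is used, its functional is within $\Delta h_0$ of $\omega$ at $t'$. In either case $\omega(z(t')) \ge \omega(z(t_0)) - \Delta h_0$. After $t'$ the functionals of class 2 never decrease, so the argument can be repeated for class 2, and then for class 3. After that only guards are used, and these increase $\omega$.

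If no guard is used, the functional of class 3 never increases. So $\omega$ gains at most $\Delta h_0$ after the first use of class 3. Repeat this argument on the preceding interval for class 2, and then for class 1.
\end{proof}

\begin{lemma}
After reducing $\Delta_0$, there is a constant $C$ with the following property. Let $\Delta \le \Delta_0$, and suppose $|\omega|$ and the slack are at most $\Delta h$ throughout a path.
\begin{enumerate}
\item If $h$ grows by a factor of at least $C^{k+1}$, then $\Phi_\lambda$ has a $C\Delta$-pseudo-orbit with $k$ steps in $\|\xi\| \le C$.
\item Suppose the path starts at a positive multiple of $(\bar{p}_0,\rho\xi^0)$, and $h$ grows by a factor of at most $2^k$, where $k \le \infty$. If all $C\Delta$-pseudo-orbits from $\xi^0$ with at most $k$ steps lie in $\|\xi\| \le 3$, then no guard is used.
\end{enumerate}
\label{le:simulate}
\end{lemma}

\begin{proof}
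All functionals are at least $-\Delta h$, and the one in use is at most $2\Delta h$. Guards increase $\omega$ at a fixed rate, so a stretch on which only guards are used has length $O(\Delta h)$. We may therefore assume that $p/h$ stays in a strip of width $O(\rho+\Delta)$ about the boundary of the polygon. Call the part of the strip along sides $r-1$ and $r$ where $|y_1-y_3| \le \frac34 y_0$ the {\em zone} of vertex $r$. Within it only the four classes of that vertex are used, and $y_0 \le h \le Cy_0$.

Consider a piece of the path within one zone, scaled so that the maximum of $h$ is $1$. Let $t'$ be the last use of class 1, or the initial time if there is none. Let $t''$ be the last use of class 2 after $t'$, or $t'$ if there is none. By the first column of \eqref{eq:table}, classes 2--4 are used for a total time $O(\Delta)$ before $t'$. By the second column, classes 3 and 4 are used for time $O(\Delta)$ in $[t',t'']$. By the third column, guards are used for time $O(\Delta)$ between $t''$ and the last use of class 3, and we have already bounded their use after that. Thus, up to $O(\Delta)$, the path uses classes 1, 2 and 3 in this order, and $y_0$ is constant.

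These three classes increase $y_1-y_3$. Every point of the strip lies in a zone with $-\frac23 y_0 \le y_1-y_3 \le \frac12 y_0$. From such a point the path therefore stays in the zone until $y_1-y_3 = \frac12 y_0$, and $h$ grows by a bounded factor meanwhile. It then starts a passage through the next zone, and so on. A complete passage uses both class 1 and class 3, so it starts with $y_1 = O(\Delta)$ and ends with $y_3 = O(\Delta)$.

Now scale a passage through zone $r$ to start within $O(\Delta)$ of $(\bar{p}_{r-1},\rho\xi)$. Let $f = \max_i f_i(\xi)$ for the gate $G_r$, and let $\tau$ be the time spent on class 2, in the units of \eqref{eq:table}. Up to errors $O(\Delta)$ we have
\[
y_2(t') = y_3(t') - \rho f, \qquad y_3(t'') = y_3(t') - \tau .
\]
If $t'' > t'$ then $y_2(t') = O(\Delta)$. Since $y_3(t'') \ge -O(\Delta)$, in all cases $\tau \le \rho\max\{0,f\} + O(\Delta)$, even if the passage is incomplete. If it is complete then $y_3(t'') = O(\Delta)$, and $y_2(t') \ge -O(\Delta)$ gives the reverse inequality. Hence $X/\rho$ stays within $O(\Delta)$ of the segment from $\xi$ to $G_r(\xi)$, and a complete passage ends within $O(\Delta)$ of $(\bar{p}_r,\rho G_r(\xi))$.

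A full circuit of the polygon thus takes $(\bar{p}_0,\rho\xi)$ to $2^R(\bar{p}_0,\rho\Phi_\lambda(\xi)) + O(\Delta)$. The guard functionals bound $\xi$, and (i) follows. In (ii) at most $k$ circuits are completed, and the choice of $\Lambda$ gives $\|X\| \le (\frac12\rho\Lambda + O(\Delta))h$ throughout. So every guard functional exceeds $2\Delta h$.
\end{proof}

\section{Sliding motion as fictitious play}
\label{sec:circle}

\subsection{A time scaling}

A solution of \eqref{eq:F} that starts in $x_1 > 0$ reaches $x_1 = 0$ while its norm grows by at most a fixed factor. After that it remains in $x_1 \le 0$. There $\dot{x} = (Ax + cu)/(1+u)$, where $u = 0$ if $x_1 < 0$, and $u = (Ax)_1/|c_1| \ge 0$ at almost all times with $x_1 = 0$. In the time $s$ given by $ds = dt/(1+u)$ we obtain
\begin{equation}
\frac{dx}{ds} = Ax + cu, \qquad x_1 \le 0, \quad u \ge 0, \quad u x_1 = 0.
\label{eq:lcs}
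\end{equation}
This is a linear complementarity system \cite{HeSc00} with one complementary pair. Since $u \le C\|x\|$, Gr\"onwall's inequality shows that the time change is invertible and that $s \to \infty$ exactly when $t \to \infty$.

Positive multiples of solutions of \eqref{eq:lcs} are solutions. So $\bO$ is Lyapunov stable for \eqref{eq:F} if and only if $\|x(s)\| \le C\|x(0)\|$ for all solutions of \eqref{eq:lcs} and all $s \ge 0$. Also,
\begin{equation}
\text{replacing $A$ by $A - \sigma I$ multiplies the solutions of \eqref{eq:lcs} by $\re^{-\sigma s}$.}
\label{eq:shift}
\end{equation}

\subsection{The system}

Let $K$ be a trigonometric polynomial of degree at most $N_0$, and let $0 < \eta < 1$.

\begin{definition}
A {\em play} is a family $g_T$ of trigonometric polynomials of degree at most $N_0$, for $T$ in an interval $[T_-,T_+)$, of the form
\[
g_T = g_{T_-} + \int_{T_-}^T K(\,\cdot - \theta(t))\,dt .
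\]
Here $\theta(t) \in \T$ is measurable, the {\em depth} $b(T) = -\min g_T$ is non-negative, and
\[
g_T(\theta(T)) \le -(1-\eta)\,b(T) \qquad \text{for almost all } T.
\]
\end{definition}

If $g_T$ is a play then so is $g_{kT}/k$ for any $k > 0$.

Put $\gamma = \eta/7$ and take $\bar{K} \ge \|K\| + 1$. The state of our system is a trigonometric polynomial $\hat{g}$ of degree at most $N_0$ together with a scalar $q$. They evolve by
\begin{equation}
\frac{d\hat{g}}{ds} = \partial_\theta \hat{g} + Ku, \qquad \frac{dq}{ds} = -\gamma q + \bar{K}u, \qquad x_1 = -\hat{g}(0) - q .
\label{eq:system}
\end{equation}
Using $x_1$ and the real Fourier coefficients of $\hat{g}$ as coordinates, this has the form \eqref{eq:lcs}, with $n = 2N_0+2$ and $c_1 = -K(0) - \bar{K} < 0$. The matrix $A$ depends only on $N_0$ and $\eta$, and its eigenvalues are $-\gamma,0,\pm\ri,\ldots,\pm N_0\ri$. If $\eta$, $\bar{K}$ and the coefficients of $K$ are rational, then so are $A$ and $c$.

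\begin{lemma}
\begin{enumerate}
\item If the plays with $T_- = 0$ and $\|g_0\| \le 1$ have uniformly bounded length, then $\bO$ is Lyapunov stable for \eqref{eq:system}.
\item Let $\min g_1 < 0$. The solution starting from $\hat{g} = g_1$, $q = -\min g_1$ gives a play on some interval $[1,T_+)$, where $T = 1 + \int_0^s u$ and $g_T = \hat{g}(\,\cdot - s)$. If $T_+ < \infty$ then $b(T) \to 0$ as $T \to T_+$. If $b(T) \ge \kappa T/2$ throughout, with $\kappa > 0$, then $T$ grows at least like $\re^{\kappa s/C}$, where $C$ depends only on $\eta$ and $\bar{K}$.
\end{enumerate}
\label{le:play}
\end{lemma}

\begin{proof}
The function $g = \hat{g}(\,\cdot - s)$ satisfies $dg/ds = K(\,\cdot - s)u$. The constraints say that $g(s) \ge -q$, with equality when $u > 0$.

Suppose $q \ge 0$ at time $s - 2\pi$, and hence at all later times. Given $\theta$, take $s' \in (s-2\pi,s]$ congruent to $\theta$. Then at time $s$,
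\begin{equation}
-g(\theta) \le q(s') + \bar{K}\int_{s'}^s u \le \re^{2\pi\gamma} q(s).
\label{eq:peak}
\end{equation}
So $b \le \re^{2\pi\gamma}q$. When $u > 0$ we obtain $b \ge q \ge 0$ and $g(s) = -q \le -(1-\eta)b$. Thus $g$, parametrised by $\int u$, is a play from then on.

While $q < 0$ we have $dq/ds \ge u$, so $\int u \le |q(0)|$ up to the first time at which $q \ge 0$. The next $2\pi$ units of time contribute $O(\|x(0)\|)$ to $\int u$ by Gr\"onwall's inequality. Under the hypothesis of (i), the remaining time also contributes $O(\|x(0)\|)$, by scaling. Since $\|x(s)\| \le C(\|x(0)\| + \int_0^s u)$, this proves (i).

In (ii) the choice of $q(0)$ makes \eqref{eq:peak} valid for all $s \ge 0$, using $s' = 0$ when $s < 2\pi$. If $\int u$ is finite then $q \to 0$, and so $b \to 0$. For the last claim, note that $\frac{d}{ds}(\bar{K}T - q) = \gamma q \ge \frac12\gamma\re^{-2\pi\gamma}\kappa T$, while $\bar{K}T - q \le \bar{K}T$.
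\end{proof}

\section{Construction of the kernel}
\label{sec:kernel}

Number the rules of \S\ref{sec:polygon} as $4,\ldots,N$. Add three further indices, and form the groups
\[
I_1 = \{1\}, \qquad I_2 = \{2,3\}, \qquad I_3 = \{4,\ldots,N\}.
\]
For $m \in \R^N$ put $M_k = \sum_{j \in I_k} m_j$. We call $m$ {\em balanced} if $m \ge 0$ and $M_1 = M_2 = M_3 = \frac13$.

Let $P_{ij} = 2$ if $i$ and $j$ are in the same group, and $P_{ij} = -1$ otherwise. Then $(Pm)_i = 3M_k - \sum_j m_j$ for $i \in I_k$, and $m^{\sf T}Pm = \sum_{k<l}(M_k-M_l)^2$. Define a matrix $H$ with zero diagonal by
\begin{equation}
H_{ij} = W_{ij} - W_{jj}, \quad H_{1j} = W_{jj} \quad (i,j \ge 4), \qquad H_{31} = 20, \quad H_{13} = -10,
\label{eq:H}
\end{equation}
all other entries being zero.

The matrix $P$ will force all three groups to be played, which fixes the position of the play on the circle. The matrix $H$ carries the computation. A play may also lock onto the mirror image of the intended phases, and the index $3$ is there to terminate such plays.

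Choose $s_1,\ldots,s_N \in \T$ with $\re^{\ri s_j} = \pi_j/\bar{\pi}_j$, where the $\pi_j$ are Gaussian primes dividing distinct primes congruent to $1$ modulo $4$. The $s_j$ have rational sines and cosines, and by unique factorisation they satisfy no non-trivial integer relation in $\T$. Let $S = \{s_1,\ldots,s_N\}$ and $D = S - S$. A {\em frame} is a set $\theta_0 + S$ or $\theta_0 - S$, with its points labelled in the obvious way.

\begin{lemma}
If $\theta - s_i \in D$ for three distinct $i$, then $\theta \in S$. Any subset of $\T$ with all its differences in $D$ is contained in a frame.
\label{le:clique}
\end{lemma}

\begin{proof}
If $\theta = s_i + s_k - s_l \notin S$ then $l \ne i,k$. So the unique expression of $\theta$ as an integer combination of the $s_j$ has a positive coefficient at $i$, and has at most two positive coefficients. This proves the first claim.

For the second, we may assume the set has at least two points, and rotate it to contain $s_i$ and $s_k$ with $i \ne k$. If it has a point outside $S$, this point is $s_i + s_k - s_l$ for some $l \ne i,k$. The reflection $\theta \mapsto s_i + s_k - \theta$ then takes three points of the set into $S$, and hence takes all of them into $S$.
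\end{proof}

The number $|D| = N(N-1)+1$ is odd. Let $Q$ be any $N \times N$ matrix with constant diagonal. By Hermite interpolation there is a unique trigonometric polynomial $K_Q$ of degree at most $(3|D|-1)/2$ with
\[
K_Q(s_i-s_j) = Q_{ij}, \qquad K_Q' = K_Q'' = 0 \text{ on } D.
\]
Its coefficients are rational linear combinations of the $Q_{ij}$, and $K_Q(-\theta) = K_{Q^{\sf T}}(\theta)$.

Next let $\Pi(\theta) = \prod_{s \in D}(1 - \cos(\theta-s))$. Let $\Pi_1$ be the trigonometric polynomial of degree at most $(|D|-1)/2$ that equals $2/\Pi''$ on $D$. For a large integer $k$, the polynomial $K_* = \Pi\,(\Pi_1 + k\Pi)$ is even, has rational coefficients, is positive off $D$, and satisfies $K_* = K_*' = 0$ and $K_*'' = 2$ on $D$.

Our kernel, of degree at most $N_0 = 2|D|$, is
\begin{equation}
K = K^0 + \ee K_H - \kappa, \qquad K^0 = LK_* + K_P .
\label{eq:K}
\end{equation}
We will fix $L$, $\ee$ and $\eta$ in this order. The number $\kappa \ge 0$ is a small parameter, equal to zero for Theorem \ref{th:undec}. Write $\bar{g}_m = \sum_j m_j K^0(\,\cdot - s_j)$. For a function $J$ and a measure $\mu$ on $\T$, write $J[\mu] = \iint J(\theta-\theta')\,d\mu(\theta)\,d\mu(\theta')$.

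\begin{lemma}
For all sufficiently large $L$:
\begin{enumerate}
\item $\bar{g}_m \ge \dist(\cdot,S)^2$ for all balanced $m$;
\item every probability measure $\mu$ with $K^0[\mu] \le 0$ is supported on a frame and has balanced weights.
\end{enumerate}
\label{le:kernel}
\end{lemma}

\begin{proof}
A balanced $m$ has at least three positive entries. So $\sum_j m_j K_*(\,\cdot-s_j)$ is positive off $S$ by Lemma \ref{le:clique}, and it has second derivative $2$ on $S$. By compactness it is at least $\dist(\cdot,S)^2/C$, uniformly in $m$. The function $\sum_j m_j K_P(\,\cdot-s_j)$ vanishes on $S$ together with its derivative. This gives (i).

If $K_*[\mu] = 0$ and $K_P[\mu] \le 0$, then $\mu$ lies on a frame by Lemma \ref{le:clique}, and is balanced because $K_P[\mu] = m^{\sf T}Pm$. So if (ii) fails for a sequence $L \to \infty$, there are probability measures $\mu_L$ with
\[
0 < LK_*[\mu_L] \le -K_P[\mu_L].
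\]
A subsequence converges weakly to a balanced measure on a frame, which we may take to be $S$. Choose disjoint open arcs $O_i \ni s_i$ such that $|K_P - P_{ij}| \le K_*$ on $O_i - O_j$. Put $m_i = \mu_L(O_i)$, and let $r$ be the mass of $\mu_L$ outside the arcs. The convolution $K_* * \mu_L$ converges uniformly to a function that is positive off $S$, so $r \le CK_*[\mu_L]$ for large $L$. Therefore
\[
K_P[\mu_L] \ge m^{\sf T}Pm - K_*[\mu_L] - Cr \ge -CK_*[\mu_L],
\]
which is a contradiction once $L > C$.
\end{proof}

We fix such an integer $L \ge 2$, and an integer $\bar{K} \ge \|K\|+1$ valid for all $\lambda$ and all $\ee,\kappa \in [0,1]$.

\section{Phase locking}
\label{sec:locking}

Let $\delta > 0$ be small and assume
\[
\kappa \le \eta \le \ee \le \delta^2 .
\]
In this section $C$ is independent of all four numbers. Reflecting a play in $\theta$ replaces $H$ by $H^{\sf T}$, so here we allow either matrix in \eqref{eq:K} and denote it by $H$.

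\begin{definition}
A play on $[1,T_+)$ is {\em aligned} if $g_1 = \sum_j m^0_j K(\,\cdot - s_j) + e$, where $m^0$ is balanced and $\|e\|_{C^2} \le \delta^2$.
\end{definition}

\begin{lemma}
Given $\delta$, if $\ee$ is sufficiently small and $T_0$ is sufficiently large then the following holds. For any play on $[0,T_+)$ with $\|g_0\| \le 1$ and $T_+ > T_0$, the play $g_{T_0T}/T_0$, $T \ge 1$, is aligned after a rotation and possibly a reflection.
\label{le:entry}
\end{lemma}

\begin{proof}
Let $\mu_T$ be the image of Lebesgue measure on $[0,T]$ under $\theta$. Since $K^0$ is even and $g_T(\theta(T)) \le 0$,
\[
\frac{d}{dT}K^0[\mu_T] = 2(K^0 * \mu_T)(\theta(T)) \le 2 + C\ee T.
\]
So the probability measure $\mu = \mu_{T_0}/T_0$ has $K^0[\mu] \le 2/T_0 + C\ee$. By weak compactness and Lemma \ref{le:kernel}(ii), $K^0 * \mu$ is within $\delta^2/2$ in $C^2$ of a rotated or reflected $\bar{g}_m$ with $m$ balanced. Finally, $g_{T_0}/T_0 = K^0 * \mu + O(1/T_0 + \ee)$ and $K - K^0 = O(\ee)$ in $C^2$.
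\end{proof}

We now show that in an aligned play $\theta(T) = s_{j(T)} + \phi(T)$, for an index $j(T)$ and a slowly varying real phase $\phi(T)$. Extend these to $[0,1]$ by taking $\phi = 0$ and using each index $j$ for time $m^0_j$. Let $m_j(T)$ be the time in $[0,T]$ for which $j$ is used, and put
\begin{gather*}
\bar{\phi}(T) = \frac1T\int_0^T \phi, \qquad V(T) = \int_0^T (\phi(t) - \bar{\phi}(T))^2\,dt, \\
\Psi(T) = \operatorname*{ess\,sup}_{t \le T} |\phi(t) - \bar{\phi}(T)|, \qquad Y = \|e'\| + V.
\end{gather*}
Differentiating gives $\dot{V} = (\phi - \bar{\phi})^2$. With $Q = P + \ee H$, define
\[
a_k = \min_{i \in I_k}(Qm)_i, \qquad \Omega = \sum_{k=1}^3 \min_{i \in I_k}(Hm)_i, \qquad d_k = a_k - \tfrac13\ee\Omega .
\]
Since $a_k = 3M_k - T + \ee\min_{i \in I_k}(Hm)_i$, the vector $d \in \R^3$ has zero sum.

\begin{lemma}
If $\delta$ is sufficiently small, every aligned play has such a representation with
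\[
0.3\,T \le M_k \le 0.35\,T, \qquad \|g_T\| \ge T/C.
\]
Moreover, with $E = C(\|e'\| + V\min\{1,\Psi\} + Y^2/T)$, we have $E = O(Y)$ and
\begin{gather}
\dot{V} \le \frac{2\eta b}{T} + \frac{CY^2}{T^2} \le \frac{2\eta b}{T} + \frac{Y}{4T}, \label{eq:V} \\
(Hm)_{j(T)} \le \min_{i \in I_k}(Hm)_i + \frac{\eta b + E}{\ee} \qquad \text{when } j(T) \in I_k, \label{eq:slack} \\
\left| b + \tfrac13\ee\Omega + LV + e(0) - \kappa T \right| \le E + |d|, \label{eq:depth} \\
|d(T)| \le \max\Big\{ 6\sup_{[t,T]}(\eta b + E),\; |d(t)| - \tfrac12(T-t) \Big\} \qquad \text{for } 1 \le t \le T. \label{eq:d}
\end{gather}
\label{le:lock}
\end{lemma}

\begin{proof}
Fix disjoint open arcs about the $s_j$, with disjoint closures, on which $\bar{g}_m'' \ge 3$ for all balanced $m$. We call these the {\em windows}. Let $\chi : \T \to \R$ be Lipschitz and equal to $\theta - s_j$ on the $j$th window. Define $\bar{\phi}$ by $T\,d\bar{\phi}/dT = \chi(\theta(T) - \bar{\phi})$ and $\bar{\phi}(1) = 0$. Put $\phi = \bar{\phi} + \chi(\theta - \bar{\phi})$, and let $j(T)$ label the window nearest to $\theta - \bar{\phi}$. Then $\bar{\phi}$ is the mean of $\phi$, and $\theta = s_j + \phi$ whenever $\theta - \bar{\phi}$ is in a window.

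We work on the maximal interval starting at $1$ on which $\theta - \bar{\phi}$ is almost always in a window and
\begin{equation}
Y \le \delta T, \qquad |M_k - T/3| \le \delta T.
\label{eq:boot}
\end{equation}

\myStep{1}{Locate the minima of $g_T$.}
We have
\[
g_T(\bar{\phi} + \cdot) = e(\bar{\phi} + \cdot) + \int_0^T K\big(\cdot - s_{j(t)} + \bar{\phi}(T) - \phi(t)\big)\,dt .
\]
By \eqref{eq:boot} and the Cauchy--Schwarz inequality, $g_T(\bar{\phi}+\cdot)/T$ is within $C\sqrt{\delta}$ in $C^2$ of some $\bar{g}_{m'}$ with $m'$ balanced. So by Lemma \ref{le:kernel}(i) it is at least $1/C$ outside the windows, and its second derivative is at least $2$ inside them.

For all real $\psi$, the construction of $K$ gives
\begin{align*}
K(s_i - s_j + \psi) &= Q_{ij} - \kappa + L\psi^2 + O(\psi^2\min\{1,|\psi|\}), \\
K'(s_i - s_j + \psi) &= 2L\psi + O(\psi^2).
\end{align*}
Since $\phi(t) - \bar{\phi}(T)$ has mean zero on $[0,T]$, it follows that $g_T'(\bar{\phi}+s_i) = O(Y)$ and
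\begin{equation}
g_T(\bar{\phi}+s_i) = (Qm)_i + LV + e(0) - \kappa T + O(\|e'\| + V\min\{1,\Psi\}).
\label{eq:register}
\end{equation}
Thus on the $i$th window
\begin{equation}
g_T(\bar{\phi}+s_i+\psi) \ge g_T(\bar{\phi}+s_i) + \tfrac12 T\psi^2 - CY^2/T.
\label{eq:convex}
\end{equation}

Every $g_T(\bar{\phi}+s_i)$ is at least $-b$. Since $b \ge 0$, the minimum of $g_T(\bar{\phi}+\cdot)$ is attained in a window, so by \eqref{eq:convex} the least of these values is at most $-b + CY^2/T$. At the point played, the left side of \eqref{eq:convex} is at most $-b + \eta b$. This bounds both $\psi^2 = \dot{V}$ and $g_T(\bar{\phi}+s_{j(T)})$. Together with \eqref{eq:register} and $Y \le \delta T$, we obtain \eqref{eq:V}, \eqref{eq:depth} and
\begin{equation}
(Qm)_{j(T)} \le \min_i (Qm)_i + \eta b + E.
\label{eq:greedy}
\end{equation}
The last inequality implies \eqref{eq:slack}.

\myStep{2}{Show that the groups stay balanced.}
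When $j(T) \in I_k$ we have $\dot{a}_k = 2 + O(\ee)$, and $\dot{a}_l = -1 + O(\ee)$ for $l \ne k$. Since $d$ has zero sum, $\min_l d_l \le -|d|/\sqrt{6}$. So by \eqref{eq:greedy}
\[
d \cdot \dot{d} = 3d_k + O(\ee)|d| \le 3(\eta b + E) - |d|.
\]
Thus $|d|$ decreases at rate at least $\frac12$ whenever it exceeds $6(\eta b + E)$. This proves \eqref{eq:d}.

\myStep{3}{Extend the estimates to the whole play.}
Trivially $b \le CT$, $Y(1) \le \delta^2$ and $|d(1)| \le C\ee$. So \eqref{eq:V} and \eqref{eq:boot} give $Y \le C\delta^2T$, and then \eqref{eq:d} gives $|d| \le C\delta^2T$. Hence $|M_k - T/3| \le C\delta^2T$. For small $\delta$ the inequalities \eqref{eq:boot} are therefore strict. Positivity of $g_T(\bar{\phi}+\cdot)$ outside the windows is also an open condition in $T$, and it forces $\theta - \bar{\phi}$ into a window. So the maximal interval is the whole domain of the play.
\end{proof}

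We now fix $\delta$ as in Lemma \ref{le:lock}, and then a rational $\ee > 0$ and $T_0$ as in Lemma \ref{le:entry}.

\section{Proofs of Theorems \ref{th:undec} and \ref{th:pspace}}
\label{sec:proofs}

Both theorems follow from the next result, in which $H$ is again the matrix \eqref{eq:H}.

\begin{proposition}
There are positive rational numbers $\eta$, $\kappa_0$ and $C_0$ such that, for all $\lambda \in [0,1]^3$ and $0 \le \kappa \le \kappa_0$, the system \eqref{eq:system} with kernel \eqref{eq:K} has the following properties.
\begin{enumerate}
\item If $(\lambda,C_0\kappa)$ is escaping, then $\bO$ is Lyapunov stable.
\item If $(\lambda,C_0\kappa)$ is trapping, then $\bO$ is unstable. If also $\kappa > 0$, some solution grows at least like $\re^{\kappa s/C_0}$.
\end{enumerate}
\label{pr:main}
\end{proposition}

\begin{proof}
Here $C$ may depend on $\delta$ and $\ee$ but not on $\eta$, which we take sufficiently small. Constants that depend on $\eta$ are written $C_\eta$. The numbers $\kappa_0 \le \eta$ and $C_0$ are chosen last.

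For an aligned play let
\[
U(T) = \sup_{[1,T]}(\eta b + Y).
\]
Then $E \le CU$, and $|d| \le |d(1)| + CU$ by \eqref{eq:d}. Let $\varphi(t)$ be either $t$ or $\kappa t + \sqrt{t}$. Integrating \eqref{eq:V} with the factor $t^{-1/4}$ shows that
\begin{equation}
b \le \beta\varphi \text{ on } [1,T] \quad \Longrightarrow \quad U(t) \le Y(1)\,t^{1/4} + 9\eta\beta\varphi(t) \text{ on } [1,T].
\label{eq:U}
\end{equation}
Since $b \le CT$, this gives $U + |d| \le C\eta T$ for $T \ge T_1 = \eta^{-2}$. For such $T$ the error term in \eqref{eq:slack} is less than $T$, and \eqref{eq:depth} with $b \ge 0$ gives
\begin{equation}
\Omega \le C\eta T.
\label{eq:Omega}
\end{equation}
By Lemmas \ref{le:play}(i) and \ref{le:entry}, to prove (i) it suffices to bound the length of aligned plays for $H^{\sf T}$ and for $H$. We do this in Steps 1 and 2, and prove (ii) in Steps 3--5.

\myStep{1}{Reflected plays are short.}
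By \eqref{eq:H}, the first three entries of $H^{\sf T}m$ are $20m_3$, $0$ and $-10m_1$, and the others are at least $-2T$. By \eqref{eq:slack} the index $2$ is not used after $T_1$. So
\[
\Omega \ge 20(0.3\,T - T_1) - 3.5\,T - 2T = \tfrac12 T - 20T_1.
\]
With \eqref{eq:Omega} this gives $T \le 80T_1$.

\myStep{2}{Long unreflected plays compute.}
Now $(Hm)_3 - (Hm)_2 = 20m_1$, so the index $3$ is not used after $T_1$. The curve
\[
z(T) = \sum_{j \ge 4} m_j(T) v_j
\]
is a path in the sense of \S\ref{sec:polygon}, with $T/C \le h \le CT$. Write $\omega(T)$ for $\omega(z(T))$. By \eqref{eq:H} and \eqref{eq:slack},
\[
\Omega = \omega - 10m_3, \qquad \text{slack} \le (\eta b + E)/\ee \le CU.
\]
For $T \ge T_2 = T_1/\eta$, both $\omega$ and the slack are at most $C\eta T$. Any interval $[T,2T]$ with $T \ge T_2$ can therefore be split into boundedly many pieces to which Lemma \ref{le:value} applies. This gives
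\begin{equation}
\omega(T) - \omega(T_2) \ge -C\sum_{k \ge 0,\; 2^{-k}T \ge T_2} U(2^{-k}T).
\label{eq:dyadic}
\end{equation}

Take $\varphi(t) = \kappa t + \sqrt{t}$, and let $\beta$ be the maximum of $b/\varphi$ on a compact initial interval of the play. Combining \eqref{eq:depth}, \eqref{eq:U} and \eqref{eq:dyadic} yields $\beta \le CT_2 + C\eta\beta$. As $\eta$ is small, $\beta \le C_\eta$. By \eqref{eq:depth} and \eqref{eq:U} again, $|\omega|$ and the slack are at most $C_\eta(\kappa + T^{-1/2})h$.

Suppose there are aligned plays lasting until arbitrarily large times $T'$. Apply Lemma \ref{le:simulate}(i) on $[\sqrt{T'},T']$. We obtain $C_\eta(\kappa + o(1))$-pseudo-orbits with arbitrarily many steps in a fixed compact set. A diagonal argument gives a bounded $C_\eta\kappa$-pseudo-orbit. Taking $C_0 \ge C_\eta$, this proves (i).

\myStep{3}{Start a play at the trapping point.}
Let $\xi^0$ be as in the definition of trapping. By \eqref{eq:reach} there is a balanced $m^0$, with no weight on the guards or the index $3$, for which $z(1)$ is a positive multiple of $(\bar{p}_0,\rho\xi^0)$. Take $e$ to be the constant $-b_0$, where $b_0 = 0$ if $\kappa > 0$, and $0 < b_0 \le \eta$ is small if $\kappa = 0$.

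Then $Y$, $\omega$ and all the $a_k$ vanish at $T=1$, so $d(1) = \bO$. As in the proof of Lemma \ref{le:lock}, $g_1$ is positive outside the windows and convex inside them, and its derivative vanishes on $S$. So $b(1) = \kappa + b_0 > 0$, and Lemma \ref{le:play}(ii) provides a solution whose play is aligned.

Since $Y(1) = 0$ and $d(1) = \bO$, we have $U + |d| \le C\eta T$ for all $T \ge 1$. So the index $3$ is never used, $\omega = \Omega \le C\eta T$, and \eqref{eq:dyadic} holds with $T_2 = 1$. Also \eqref{eq:depth} becomes
\begin{equation}
\left| b - \kappa T - b_0 + \tfrac13\ee\omega \right| \le CU.
\label{eq:special}
\end{equation}
With $\varphi(t) = t$ and $\beta = \sup b/\varphi$, we get $\beta \le \kappa + b_0 + C\eta\beta$. Hence
\begin{equation}
b,\,|\omega| \le C(\kappa+b_0)T, \qquad U \le C\eta(\kappa+b_0)T.
\label{eq:small}
\end{equation}
So Lemma \ref{le:simulate} applies with $\Delta = C(\kappa+b_0)$. It remains to show that the depth does not run out.

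\myStep{4}{The case $\kappa > 0$.}
If $C_0$ is large, no guard is ever used, by Lemma \ref{le:simulate}(ii). Both halves of Lemma \ref{le:value} then apply, and summing as in \eqref{eq:dyadic} gives $|\omega| \le C\eta\kappa T$. By \eqref{eq:special}, $b \ge \kappa T/2$ throughout. The claim follows from Lemma \ref{le:play}(ii) and $\|g_T\| \ge T/C$.

\myStep{5}{The case $\kappa = 0$.}
Suppose $\bO$ is Lyapunov stable. The initial states in Step 3 are bounded and $\|g_T\| \ge T/C$, so $T_+$ is bounded independently of $b_0$. Let $b_0 \to 0$. The orbit of $\xi^0$ lies in $\|\xi\| \le 2$ and $\Phi_\lambda$ is continuous, so by Lemma \ref{le:simulate}(ii) no guard is used when $b_0$ is small.

By \eqref{eq:small}, $b$, $V$ and $|d|$ are $O(b_0)$. By \eqref{eq:V}, $\phi - \bar{\phi} = O(b_0^{1/2})$. Since $T\,d\bar{\phi}/dT = \phi - \bar{\phi}$, it follows that $\Psi = O(b_0^{1/2})$. Therefore $E = o(b_0)$.

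Let $J_k = [2^k,2^{k+1}] \cap [1,T_+)$ and $B_k = \sup_{J_{k-1} \cup J_k} b$. We bound three quantities on $J_k$: the size of $d$ by \eqref{eq:d}, with $t = \max\{1,2^{k-1}\}$; the oscillation of $V$ by \eqref{eq:V}; and the oscillation of $\omega$ by Lemma \ref{le:value}. Each is at most $C\eta B_k + o(b_0)$, where $C$ does not depend on the bound for $T_+$. So by \eqref{eq:depth}, with $\eta$ small,
\begin{equation}
\operatorname{osc}_{J_k} b \le \tfrac{1}{10}B_k + o(b_0).
\label{eq:osc}
\end{equation}

Suppose $b \le 2b(2^k)$ on $J_{k-1}$ and $b(2^k) \ge 2^{-k}b_0$, as is true for $k=0$. Then $B_k \le 2b(2^k) + \operatorname{osc}_{J_k}b$, and \eqref{eq:osc} gives
\[
\operatorname{osc}_{J_k} b \le \tfrac29 b(2^k) + o(b_0) \le \tfrac13 b(2^k).
\]
So both assumptions hold for $k+1$ if $2^{k+1} < T_+$. Only boundedly many $k$ occur. Hence for small $b_0$ the depth is bounded away from zero on $[1,T_+)$. This contradicts Lemma \ref{le:play}(ii).
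\end{proof}

The matrix $A$ of \eqref{eq:system} is now fixed, and $c$ is a fixed rational function of $(\lambda,\kappa)$ with rational coefficients. Some constants were obtained by compactness. There are only finitely many of them and they do not depend on the input, so they can be built into the algorithms below.

\begin{proof}[Proof of Theorem \ref{th:undec} and Corollary \ref{co:enum}]
Given a Turing machine, take $\lambda$ from Lemma \ref{le:machine}(i) and $\kappa = 0$. By Proposition \ref{pr:main}, $\bO$ is Lyapunov stable if and only if the machine is mortal. Undecidability follows from Theorem \ref{th:hooper}.

By compactness of the space of configurations, a mortal machine halts within a bounded number of steps. So the mortal machines can be enumerated. If the unstable $c$ could also be enumerated, mortality would be decidable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pspace}]
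Given a circuit, take $(\lambda,\nu)$ from Lemma \ref{le:machine}(ii). Put $\kappa = \min\{\kappa_0,\nu/C_0\}$ and $\sigma = \kappa/(2C_0)$. The pair $(A - \sigma I,c)$ is computable in polynomial time, and the eigenvalues of $A - \sigma I$ have negative real part.

If the circuit is mortal, Proposition \ref{pr:main}(i) and \eqref{eq:shift} show that $\bO$ is asymptotically stable for this pair. It is then exponentially stable by Theorem \ref{th:simpson}. Otherwise Proposition \ref{pr:main}(ii) and \eqref{eq:shift} give an unbounded solution, so $\bO$ is unstable.
\end{proof}

\section{Discussion}
\label{sec:conc}

Theorem \ref{th:undec} shows that the analysis of two- and three-dimensional boundary equilibria cannot be extended to an algorithm for Lyapunov stability in all dimensions. In particular, there is no criterion consisting of finitely many polynomial inequalities with rational coefficients. Theorem \ref{th:pspace} rules out a polynomial-time test for exponential stability unless ${\rm P} = {\rm PSPACE}$. Since the proofs concern \eqref{eq:lcs}, both conclusions hold for a linear system connected to one ideal diode.

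Three questions remain. First, is exponential stability decidable? The systems in Theorem \ref{th:undec} have eigenvalues on the imaginary axis, and the proof uses this to let the accuracy of the computation improve without limit. Shifting the eigenvalues by $\sigma$ limits the accuracy to order $\sigma$, which is why we obtain only PSPACE-hardness.

Second, what is the least dimension in which Lyapunov stability is undecidable? Our $n$ is very large and we have not tried to reduce it. The results say nothing about the four-dimensional example of \cite{Si21}.

Third, do the same results hold for continuous vector fields with two linear pieces? The estimate \eqref{eq:peak} depends on the hard constraint imposed by sliding, so a different argument would be needed.

\appendix

\section{Proof of Lemma \ref{le:machine}}
\label{app:machine}

The encoding of a tape by two real numbers follows Moore \cite{Mo90}. Keeping a history in order to make the map invertible follows Bennett \cite{Be73}. The notation in this appendix is independent of \S\S\ref{sec:polygon}--\ref{sec:proofs}.

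\begin{proof}~

\myStep{1}{Reduce to a fixed instruction set.}
Consider a two-sided binary tape with a head and a one-bit register, and the following nine instructions:
\begin{itemize}
\item copy the scanned bit to the register, or the register to the scanned cell;
\item replace the register by its NAND with the scanned bit;
\item move left, move right, or move right if the register is $1$;
\item stop if the register is $1$;
\item insert a $0$ just left of the head, or insert a $0$ at the head, displacing the scanned cell to the right.
\end{itemize}
A {\em program} is a finite word in these instructions, executed repeatedly. One execution is a {\em pass}. Using scratch cells, each written before it is read, a program can evaluate any circuit on cells near the head, with length polynomial in the size of the circuit.

Given a Turing machine, divide the tape into blocks of equal length, with fields for a symbol, a state and scratch space. Let every bit pattern in a field denote some symbol or state. The current state is the one in the block at the head. In one pass the program stops if the machine halts. Otherwise it writes the new symbol, writes the new state into both neighbouring blocks, moves to the left block, and then conditionally moves two blocks right. Every tape represents a configuration and every configuration is represented. So the program has an infinite run if and only if the machine is not mortal.

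Given a circuit, the program works in a window of cells beginning at the head. It evaluates the circuit, stops if required, and overwrites the old state. It then inserts a $0$ just beyond the right end of the window, returns, and inserts a $0$ just beyond the left end.

\myStep{2}{Encode programs by a piecewise-affine map.}
Use coordinates $x \in \R^6$. The bits to the left of the head, and the bits from the head rightwards, form two stacks. These are stored in $x_1$ and $x_2$ as ternary expansions with digits $0$ and $2$. The register is $x_3$, the rest of the current pass is $x_4$, the coordinate $x_5$ is spare, and $x_6$ is a timer. A program $i_1 \cdots i_k$, with $i_l \in \{1,\ldots,9\}$, is encoded by
\[
\lambda_1 = \sum_{l=1}^k 2i_l\,20^{-l}, \qquad \lambda_2 = \frac{1}{2k}.
\]

Form disjoint compact boxes as follows. Each of $x_1$ and $x_2$ lies in $[0,\frac13]$ or in $[\frac23,1]$; $x_3$ is $0$ or $1$; $x_5 = 0$; $x_6 \in [0,1]$; and either $x_4 = 0$ or $20x_4 \in [2i,2i+1]$ for an instruction $i$. Discard the boxes in which the program stops, and call the others $P_1,\ldots,P_J$.

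To each $P_j$ we assign an invertible affine map $F_j$. If $x_4 = 0$, it {\em reloads}:
\[
(x_4,x_5,x_6) \mapsto (x_5 + \lambda_1,\; x_4,\; x_6/2).
\]
Otherwise it performs instruction $i$ on $(x_1,x_2,x_3)$ and sends
\[
(x_4,x_5,x_6) \mapsto (20x_4 - 2i,\; x_5/400,\; x_6 + \lambda_2).
\]
Pushing a bit onto a stack has slope $\frac13$ and popping has slope $3$. As $x_3$ is constant on $P_j$, we may give it slope $\frac12$.

An infinite run of the program gives an infinite orbit in $\bigcup_j P_j$, with $x_6 \le \frac12$ at the start of each pass. Conversely, on any infinite orbit in $\bigcup_j P_j$ the timer forces a reload. From then on the boxes visited describe an infinite run, with the initial content of each cell defined when it is first inspected.

\myStep{3}{Express the map by gates.}
A continuous piecewise-affine function is a difference of two maxima of affine functions. So adding to one coordinate a continuous rational piecewise-affine function of $\lambda$ and the other coordinates is a composition of gates with $\alpha = 1$. Such a function can be prescribed to be affine on each of finitely many disjoint rational boxes.

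Let $\xi = (x,y,h,\zeta) \in \R^6 \times \R^6 \times \R \times \R$ and $\cG = \bigcup_j P_j \times \{\bO\} \times [0,1]$. Choose such functions $F$ and $\iota$, equal to $F_j$ and $j$ near $P_j$. Choose $F^-(y,h)$ equal to $F_j^{-1}(y)$ when $(2J+1)h$ is near $[2j,2j+1]$ and $y$ lies in a large box. Take a rational $\vartheta \in (0,1)$ with $\|\vartheta (DF_j)^{-1}\| \le \frac12$ for all $j$. Let $\Phi_\lambda$ perform, in order,
\begin{align*}
\zeta &\leftarrow \max\{\zeta/2,\; 2\zeta - \lambda_3\} + \dist((x,y,h),\cG), \\
h &\leftarrow (h + 2\iota(x))/(2J+1), \\
y &\leftarrow \vartheta y + F(x), \\
x &\leftarrow x - F^-(y,h), \\
(x,y) &\leftarrow (y,-x),
\end{align*}
where distance is measured in the supremum norm. The maximum in the first line is a scaling followed by the gate $\zeta \mapsto \zeta + \max\{0,3\zeta - \lambda_3\}$. The last line is a composition of shears. So $\Phi_\lambda$ is a gate family. Near the $j$th piece of $\cG$ it acts by
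\begin{equation}
(x,y,h) \mapsto \left( F_j(x) + \vartheta y,\;\; \vartheta (DF_j)^{-1}y,\;\; \frac{h+2j}{2J+1} \right).
\label{eq:near}
\end{equation}

Along a bounded $\nu$-pseudo-orbit we have $\zeta \le \lambda_3 + \nu$, since otherwise $\zeta$ would diverge. We also have $\liminf \zeta \ge -2\nu$. The formula for $\zeta$ then gives
\begin{equation}
\limsup\, \dist((x,y,h),\cG) \le \lambda_3 + 3\nu.
\label{eq:dist}
\end{equation}

\myStep{4}{Prove part (i).}
Take $\lambda_3 = 0$. An infinite run gives an orbit in $\cG \times \{0\} \subset [0,1]^{14}$. Conversely, suppose there is a bounded orbit. By \eqref{eq:dist}, the orbit of any of its limit points stays in $\cG \times \R$. By \eqref{eq:near} and Step 2, the program has an infinite run.

\myStep{5}{Prove part (ii).}
Take $\lambda_3 = C_1^{-k}$ and $\nu = \lambda_3^2$, where $k$ is the length of the program and $C_1$ is a large fixed integer.

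Suppose the circuit is not mortal, and consider the orbit given by an infinite run. Over two passes, the product of the $DF_j$ is diagonal with entries at most $\frac12$. Indeed, the insertions contract $x_1$ and $x_2$, each instruction contracts $x_3$, reloading contracts $x_6$, and $x_4$ and $x_5$ are multiplied by $20^{-k}$. By \eqref{eq:near}, every $\nu$-pseudo-orbit with the same initial point has $(x,y,h)$ within $C^k\nu \le \lambda_3/10$ of this orbit for ever. By induction $|\zeta| \le \lambda_3/2$. So $(\lambda,\nu)$ is trapping.

Conversely, suppose there is a bounded $\nu$-pseudo-orbit. By \eqref{eq:near} and \eqref{eq:dist}, there is an infinite sequence $x^l \in P_{j_l}$ with $\|x^{l+1} - F_{j_l}(x^l)\| \le C\lambda_3$. Since $C\lambda_3 < \lambda_2/2$, the timer forces a reload. Over any $2k+2$ steps, the sequence differs by at most $C^k\lambda_3$ from the one obtained by applying the same affine maps exactly. This is much smaller than the gaps between the boxes. So each reload is followed by the correct instructions, and a bit written during a pass is read correctly throughout that pass and the next. The states written in successive passes therefore form an infinite orbit of the circuit, which is thus not mortal.
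\end{proof}

\end{document}
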